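\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Isomorphism and decomposability]{The isomorphism problem and the decomposability of homogeneous ideals}
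\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to algebraic isomorphism, the universal operator algebras generated by commuting row contractions subject to arbitrary homogeneous polynomial relations. Two such algebras are isomorphic precisely when there is a linear map that carries one set of relations to the other and is isometric, up to a quadratic error, on the matrix solutions of one fixed size. For radical ideals scalar solutions suffice, and this is the theorem of Davidson--Ramsey--Shalit and Hartz. We also give a necessary and sufficient algebraic condition for a finite sum of graded quotient modules of the Drury--Arveson space to be closed. It follows that the isomorphism problem is algorithmically decidable, and that two smooth projective varieties give a closed sum if and only if they meet cleanly.
\end{abstract}

\maketitle

\section{Introduction}

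This paper concerns the operator algebras generated by commuting row contractions that satisfy homogeneous polynomial relations. When the relations form a radical ideal, these algebras were classified by Davidson, Ramsey and Shalit \cite{DRS11} and by Hartz \cite{Har12}. Here we classify them for all homogeneous ideals. The same method settles the question, studied by Kennedy and Shalit \cite{KS12}, of when a decomposition of a variety yields a decomposition of its Hilbert module.

Write $\C[z]=\C[z_1,\ldots,z_d]$. The Drury--Arveson space $H^2_d$ is the Hilbert space of functions on the unit ball $\BB_d$ in which the monomials form an orthogonal basis with $\|z^\alpha\|^2=\alpha!/|\alpha|!$ (see \cite{Arv98}). For a proper homogeneous ideal $I$ we put
\[
\cF_I=H^2_d\ominus I,
\]
and identify this space with $H^2_d/\overline I$. Let $S^I=(S^I_1,\ldots,S^I_d)$ be the compression to $\cF_I$ of multiplication by the coordinates. The unital norm closed algebra generated by $S^I$ is denoted by $\cA_I$, and its closure in the weak operator topology by $\cM_I$. The algebra $\cA_I$ is universal for commuting row contractions annihilated by $I$ \cite{Pop06,SS09}.

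We call $I$ \emph{nondegenerate} if it contains no nonzero linear form. This can be arranged without changing the algebras, by a unitary change of variables and the removal of redundant coordinates.

Let $Z(I)\subseteq\C^d$ be the zero set of $I$. More generally, let $Z_N(I)$ be the set of commuting $d$-tuples $T$ of $N\times N$ matrices such that $p(T)=0$ for all $p\in I$. For a tuple of operators $T$ and a scalar matrix $A=(a_{ij})$ we write
\[
|T|^2=\sum_jT_jT_j^*,\qquad \|T\|=\big\||T|^2\big\|^{1/2},\qquad (AT)_i=\sum_ja_{ij}T_j .
\]
Points of $\C^d$ are regarded as tuples of scalar matrices. For an ideal $J$ we put $J\circ A=\{p\circ A: p\in J\}$. The two questions that we answer are the following.

\begin{problem}
Let $I,J,I_1,\ldots,I_s$ be homogeneous ideals. When are $\cA_I$ and $\cA_J$ isomorphic as algebras? When is the algebraic sum $\cF_{I_1}+\ldots+\cF_{I_s}$ closed?
\end{problem}

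The first question goes back to \cite{DRS11}. For nondegenerate ideals, it is shown there that the algebras are isometrically isomorphic exactly when $I=J\circ U$ for a unitary $U$. For nondegenerate \emph{radical} ideals, they are isomorphic exactly when $I=J\circ A$ for an invertible matrix $A$ that is isometric on $Z(I)$. This was proved in \cite{DRS11} under a restriction on the varieties. Hartz \cite{Har12} removed the restriction by showing that the sum in the second question is closed for ideals of linear subspaces.

For ideals that are not radical, isometry on $Z(I)$ is no longer enough. Dor-On and Markiewicz \cite{DM14} related bounded isomorphisms to similarities of subproduct systems. Salomon, Shalit and Shamovich \cite{SSS20} described them by maps between noncommutative varieties that are bi-Lipschitz uniformly over all matrix sizes, for a metric defined by the norm of the algebra. These results reduce the problem to deciding which linear changes of variables act boundedly. That is the step which required Hartz's theorem in the radical case, and which we carry out in general.

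Kennedy and Shalit \cite{KS12} used both linear maps and closed sums to obtain cases of the Arveson--Douglas conjecture, and Douglas and Wang \cite{DW17} obtained closed sums from pairs of smooth varieties that meet cleanly. The conjecture has recently been proved by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26a}: the commutators $[S_i^{I*},S^I_j]$ have norm $O(1/n)$ in degree $n$. We do not use this theorem, but we share with \cite{BD26} the device of translating an ideal in the Bargmann--Fock space and passing to a limit. Hilbert schemes and Gaussian division also appear in \cite{DFT26b}.

In Section \ref{sec:local} we show that the norm of $\cF_I$ can be computed locally, up to constants. The argument follows H\"ormander's treatment of the Ehrenpreis--Palamodov theory \cite[Section 7.6]{Hor90}, with a resolution chosen so that no power of $|z|$ is lost.

In Section \ref{sec:maps} we prove the main result, Theorem \ref{thm:main}. For each nondegenerate $I$ there is an integer $N$ with the following property. For nondegenerate $J$, the algebras $\cA_I$ and $\cA_J$ are isomorphic if and only if $I=J\circ A$ for an invertible matrix $A$ such that, for some constant $C$,
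\begin{equation}\label{eq:main}
\big\||AT|^2-|T|^2\big\|\le C\|T-\lambda\|^2,\qquad T\in Z_N(I),\ \lambda\in\C^d .
\end{equation}
The algebras are then similar. For $N=1$, the inequality says that $A$ is isometric on $Z(I)$. We also show that \eqref{eq:main} holds precisely when $|AS^I|^2-|S^I|^2$ decays at the Arveson--Douglas rate $O(1/n)$.

In Section \ref{sec:decomp} we prove that $\cF_{I_1}+\ldots+\cF_{I_s}$ is closed if and only if intersecting the ideals commutes with taking limits of their translates. Section \ref{sec:applications} contains two applications of the classification: the isomorphism problem is decidable, and it has an explicit solution when one of the ideals is monomial. We also show there that the matrix size needed to test a linear map cannot be bounded in terms of $d$.

\section{Translates of ideals and the quotient norm}\label{sec:local}

\subsection{Limit ideals}
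Let $\cB$ be the Bargmann--Fock space of entire functions, with $\|f\|^2=\pi^{-d}\int|f|^2e^{-|z|^2}$. On homogeneous polynomials of degree $n$ its norm is $\sqrt{n!}$ times that of $H^2_d$, so graded maps may be estimated in either space. From now on, norms of functions are taken in $\cB$ unless stated otherwise, and $\|f\|_I=\dist(f,I)$. For $b\in\C^d$ put
\[
I_b=\{p(b+\cdot):p\in I\},\qquad (W_bf)(x)=e^{-\ip xb-|b|^2/2}f(b+x).
\]
The operator $W_b$ is unitary, because
\begin{equation}\label{eq:weyl}
|W_bf(x)|e^{-|x|^2/2}=|f(b+x)|e^{-|b+x|^2/2}.
\end{equation}

Let $\cO$ be the sheaf of holomorphic functions. For an ideal $L\subseteq\C[z]$, we write $g\equiv h \pmod L$ on an open set if $g-h$ is a section of $L\cO$ there. We freely use Cartan's Theorem B and the following standard facts. Passing from $\C[z]$ to $\cO$ preserves exact sequences and finite intersections of ideals. A polynomial that is a section of $L\cO$ on $\C^d$ belongs to $L$. Locally uniform limits of sections are sections. If $L$ is radical, then $L\cO$ consists of all germs vanishing on $Z(L)$. Taking homogeneous parts, we see that $f\in\cB$ lies in the closure of a homogeneous ideal $I$ if and only if $f\equiv0\pmod I$.

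Let $B(a,r)$ be the open ball in $\C^d$ with centre $a$ and radius $r$, and let $B_r=B(0,r)$. We define a submultiplicative seminorm by
\[
[g]_{L,r}=\inf\Big\{\sup_{B_r}|h| : h\in\cO(B_r),\ h\equiv g\ (\mathrm{mod}\ L)\Big\}.
\]
It vanishes identically if $B_r$ does not meet $Z(L)$.

Let $\cP_k$ be the space of polynomials of degree at most $k$. The dimension of $I_b\cap\cP_k$ is independent of $b$. We write $I_{b_n}\to L$ if for every $k$ the subspaces $I_{b_n}\cap\cP_k$ converge, and $L$ is the union of their limits. Then $L$ is an ideal. Every sequence of translates has a convergent subsequence. For example, $I_{n\zeta}$ converges to the ideal $\ini_\zeta I$ spanned by the lowest order forms at $\zeta$ of the elements of $I$, which defines the tangent cone at $\zeta$.

\subsection{Uniform division}\label{subsec:division}
Fix a homogeneous ideal $I$. We identify $\cP_k$ with the forms of degree $k$ in $\C[z_0,\ldots,z_d]$ by setting $z_0=1$. Let $\cH$ be the set of saturated homogeneous ideals $K$ of this ring with the same Hilbert polynomial as the homogenization of $I$. It contains the homogenization of every $I_b$, whose part of degree $k$ is $I_b\cap\cP_k$.

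By \cite{Got78} there is an integer $m\ge2$, computable from the Hilbert polynomial, such that every $K\in\cH$ is $m$-regular and $K\mapsto K_m$ identifies $\cH$ with a closed subset of a Grassmannian. Thus $\cH$, the Hilbert scheme, is compact. For $k\ge m$ the space $K_k=\cP_{k-m}K_m$ has constant dimension, so it depends continuously on $K$. Let $L(K)=\bigcup_kK_k$, which is the ideal of $\C[z]$ generated by $K_m$. If $I_{b_n}\to L$, then the homogenizations converge to some $K\in\cH$, and $L=L(K)$.

The truncation $K_{\ge m}$ has a finite linear free resolution \cite{EG84}. Its spaces of generators are
\[
E_j(K)\subseteq\cP_m\otimes\cP_1^{\otimes j},
\]
where $E_0(K)=K_m$, and $E_{j+1}(K)$ is the kernel of the map on $E_j(K)\otimes\cP_1$ that multiplies the last two tensor factors. Their dimensions are determined by the Hilbert series of $K_{\ge m}$. Hence they are constant, and $E_j(K)$ depends continuously on $K$. Let $\varepsilon_j(x)$ denote evaluation of the last tensor factor at $x\in\C^d$. We obtain an exact sequence
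\[
\cdots\longrightarrow E_1(K)\otimes\cO\xrightarrow{\ \varepsilon_1\ }E_0(K)\otimes\cO\xrightarrow{\ \varepsilon_0\ }L(K)\cO\longrightarrow0 .
\]
We write $\cR_j(K)$ for the image of $\varepsilon_j$. Thus $\cR_0(K)=L(K)\cO$, and $\cR_j(K)=0$ for large $j$.

\begin{lem}\label{lem:division}
For every $r>0$ there are $r'\in(0,r)$ and $C$ with the following property. If $K\in\cH$, $j\ge0$ and $f$ is a bounded section of $\cR_j(K)$ over $B_r$, then $f=\varepsilon_jg$ on $B_{r'}$ for a holomorphic $g:B_{r'}\to E_j(K)$ with $\sup|g|\le C\sup|f|$.
\end{lem}

\begin{proof}
Fix $K$. We use Cartan's theorem on privileged neighbourhoods \cite[Section II.D]{GR65}. Given finitely many holomorphic matrices near $0$, it provides an arbitrarily small compact polydisc $P$ about $0$, in suitable linear coordinates, with the following property. If $M$ is one of the matrices, and $f$ is holomorphic near $P$ with germ at $0$ in the range of $M$, then $f=Mg$ with $g$ holomorphic near $P$ and $\|g\|_P\le C\|f\|_P$. Here $\|\cdot\|_P$ is the supremum norm.

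Choose such a $P\subseteq B_r$ for the maps $\varepsilon_j$. Let $y$ be holomorphic near $P$ with values in $E_j(K)$. Applying the theorem first to $\varepsilon_j$, and then by exactness to $\varepsilon_{j+1}$, we find $v$ with
\[
\|y-\varepsilon_{j+1}v\|_P\le C\|\varepsilon_jy\|_P,\qquad\|v\|_P\le C\|y\|_P .
\]
For $K'$ near $K$, identify each $E_j(K')$ with $E_j(K)$ by orthogonal projection. The resulting differentials $\varepsilon'_j$ are uniformly close to $\varepsilon_j$ on $P$. So, for $K'$ in a neighbourhood of $K$,
\[
\|y-\varepsilon'_{j+1}v\|_P\le C\|\varepsilon'_jy\|_P+\tfrac12\|y\|_P .
\]
If $f$ is a section of $\cR_j(K')$ over $B_r$, then $\varepsilon_j'y=f$ has a solution by Theorem B. With $y$, the function $y-\varepsilon'_{j+1}v$ is also a solution. Hence the infimum of $\|y\|_P$ over all solutions is at most $2C\|f\|_P$. The lemma now follows from the compactness of $\cH$.
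\end{proof}

\begin{lem}\label{lem:limits}
Suppose that $I_{b_n}\to L$, and that holomorphic functions $g_n$ converge to $g$ locally uniformly on $B_r$.
\begin{enumerate}
\item If $[g_n]_{I_{b_n},r}\to0$, then $g\equiv0\pmod L$ on $B_r$.
\item If $g\equiv0\pmod L$ on $B_r$, then $[g_n]_{I_{b_n},r'}\to0$ for every $r'<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose bases $(p_{i,n})_i$ of $I_{b_n}\cap\cP_m$ that converge to a basis $(p_i)$ of the limit space. The $p_i$ generate $L$.

For (1), we may assume that $g_n\equiv0\pmod{I_{b_n}}$. Fix a point of $B_r$. By Lemma \ref{lem:division}, applied after a translation, we have $g_n=\sum_ih_{i,n}p_{i,n}$ on a fixed neighbourhood of this point, with uniformly bounded $h_{i,n}$. Now apply Montel's theorem. For (2), write $g=\sum_ih_ip_i$ on $B_r$. Then $g_n-\sum_ih_ip_{i,n}\to0$ uniformly on $B_{r'}$.
\end{proof}

\subsection{A local formula for the norm}
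Let $\Lambda_r$ be the lattice $\frac r{10d}\mathbb Z^{2d}$ in $\C^d$. Every point lies within $r/10$ of $\Lambda_r$.

\begin{thm}\label{thm:local}
Let $I$ be a homogeneous ideal and let $r>0$. There is a constant $C$ such that for all $f\in\cB$,
\begin{equation}\label{eq:lattice}
\|f\|_I^2\le C\sum_{a\in\Lambda_r}[W_af]_{I_a,r}^2
\end{equation}
and
\begin{equation}\label{eq:integral}
C^{-1}\|f\|_I^2\le\int_{\C^d}[W_bf]_{I_b,r}^2\,db\le C\|f\|_I^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $K$ be the homogenization of $I$, and write $E_j=E_j(K)$ and $\cR_j=\cR_j(K)$. Let $\tau_b$ act on $\cP_m\otimes\cP_1^{\otimes j}$ by $p\mapsto p(b+\cdot)$ in every factor, and trivially on scalars. Then
\begin{equation}\label{eq:equivariant}
\tau_bE_j=E_j(\tau_bK),\qquad\tau_b\,\varepsilon_j(b+x)=\varepsilon_j(x)\,\tau_b .
\end{equation}
Let $\cU_r$ be the cover of $\C^d$ by the balls $B(a,r)$, $a\in\Lambda_r$. For a \v Cech cochain $c$ of this cover, with scalar values or values in some $E_j$, put
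\[
\|c\|^2=\sum_{a_0,\ldots,a_q}\int_{\bigcap_iB(a_i,r)}|\tau_zc_{a_0\ldots a_q}(z)|^2e^{-|z|^2}\,dz .
\]
For $r'\le r/10$ we refine cochains from $\cU_r$ to $\cU_{r'}$ by means of a nearest point map $\pi:\Lambda_{r'}\to\Lambda_r$. Refinement and the coboundary $\delta$ are bounded, and so is $\varepsilon_j$, by \eqref{eq:equivariant}. We need two further facts.

First, after a refinement, every cochain $c$ in $\cR_j$ has the form $\varepsilon_j\tilde c$ with $\|\tilde c\|\le C\|c\|$. Indeed, if the balls $B(a_i,r')$ have a common point, then $g=c_{\pi a_0\ldots\pi a_q}$ is defined on $B(a_0,r/2)$. By \eqref{eq:equivariant}, $\tau_{a_0}W_{a_0}g$ is a section of $\cR_j(\tau_{a_0}K)$ over $B_{r/2}$. The operators $\tau_x^{\pm1}$ are bounded for $|x|\le r$. So by \eqref{eq:weyl} and the mean value inequality, the supremum of this section on $B_{r/4}$ is controlled by the weighted norm of $g$. If $r'$ is small enough, we can apply Lemma \ref{lem:division} and translate back.

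Second, for $q\ge1$, every holomorphic $q$-cocycle $c$ with values in $E_j$ equals $\delta c'$ for a holomorphic cochain with $\|c'\|\le C\|c\|$. To see this, write $\tau_z=\exp(\sum_iz_iD_i)$, where the $D_i$ are commuting nilpotent operators. The assertion does not depend on the inner product of $\cP_m\otimes\cP_1^{\otimes j}$, and we may choose one for which all $\|D_i\|\le\eta$, with $\eta$ as small as we like. The spaces $\tau_zE_j$ form a holomorphic subbundle of a trivial flat bundle. Its second fundamental form is $O(\eta)$, so its curvature is $O(\eta^2)$. For small $\eta$, the metric $|\tau_ze|^2e^{-|z|^2}$ on $\C^d\times E_j$ therefore has Nakano curvature at least half the Euclidean form. By the $L^2$ existence theorem \cite[Theorem VIII.6.1]{Dem}, on every convex open set each closed $E_j$-valued $(0,p)$-form $\alpha$ with $p\ge1$ equals $\bar\partial u$, where $\|u\|^2\le2\|\alpha\|^2$ in this metric. The cover has bounded multiplicity, convex intersections, and a partition of unity with bounded gradients. The \v Cech--Dolbeault argument of \cite[Proposition 7.6.1]{Hor90} now gives the assertion.

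We claim that for $q\ge1$ every $q$-cocycle $c$ in $\cR_j$ becomes, after a refinement independent of $c$, the coboundary of a cochain in $\cR_j$ of norm at most $C\|c\|$. This is trivial for large $j$. Assume it for $j+1$, and write $c=\varepsilon_j\tilde c$. Then $\delta\tilde c$ is a cocycle in $\cR_{j+1}$, so after refinement $\delta\tilde c=\delta c'$ with $c'$ in $\cR_{j+1}$. By the second fact $\tilde c-c'=\delta c''$, and then $c=\delta(\varepsilon_jc'')$. Each step comes with a norm estimate, so the claim follows by descending induction.

Now choose $h_a\equiv f\pmod I$ on $B(a,r)$ with $\int_{B(a,r)}|h_a|^2e^{-|z|^2}\le C[W_af]^2_{I_a,r}$. Apply the claim to the cocycle $(h_a-h_{a'})$ in $\cR_0=I\cO$. After refinement and correction by sections of $I\cO$, the $h_a$ patch together to an entire function $h\equiv f\pmod I$ with $\|h\|^2\le C\sum_a[W_af]_{I_a,r}^2$. This proves \eqref{eq:lattice}.

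The integrand in \eqref{eq:integral} is lower semicontinuous by Montel's theorem. By \eqref{eq:weyl}, $[W_af]_{I_a,r/2}\le C[W_bf]_{I_b,r}$ when $|a-b|<r/2$. So the left inequality follows from \eqref{eq:lattice} for the radius $r/2$. For the right inequality, note that $[W_bf]^2_{I_b,r}\le C\int_{B(b,2r)}|h|^2e^{-|z|^2}$ for every $h\in f+I$, and integrate over $b$.
\end{proof}

\section{Linear maps and isomorphisms}\label{sec:maps}

\subsection{Negligible forms}
Fix a homogeneous ideal $I$ and put $Z=Z(I)$. For a Hermitian $d\times d$ matrix $Q=(q_{ij})$ and a tuple $T$, write
\[
\ip{QT}T=\sum_{i,j}q_{ij}T_jT_i^* .
\]
If $Q=A^*A-1$, this is $|AT|^2-|T|^2$. Let $\cQ_N(I)$ be the real vector space of those $Q$ for which there is a constant $C$ with
\begin{equation}\label{eq:negligible}
\|\ip{QT}T\|\le C\|T-\lambda\|^2,\qquad T\in Z_N(I),\ \lambda\in\C^d .
\end{equation}
A joint eigenvalue $b$ of $T\in Z_N(I)$ lies in $Z$ and satisfies $|b-\lambda|\le\|T-\lambda\|$. Considering $T\oplus b$, we see that $\cQ_{N+1}(I)\subseteq\cQ_N(I)$. These spaces are finite dimensional, so they are constant from some least index $N(I)$ on. We denote their intersection by $\cQ(I)$ and call its elements \emph{negligible}.

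For $b\in Z$, define the affine function $\ell_b(x)=\ip{Q(b+x)}b$. Since $I$ is homogeneous and $\ell_b(rx)=r^2\ell_{b/r}(x)$, we have
\begin{equation}\label{eq:scaling}
[\ell_b]_{I_b,r}=r^2[\ell_{b/r}]_{I_{b/r},1}.
\end{equation}
If $\ip{Qb}b=0$ and $T=b+X$, then
\begin{equation}\label{eq:expand}
\ip{QT}T=\ell_b(X)+\ell_b(X)^*+\ip{QX}X .
\end{equation}

\begin{lem}\label{lem:scalar}
Suppose that $\ip{Qz}z=0$ for all $z\in Z$, and let $b\in Z$. The following hold with constants independent of $b$.
\begin{enumerate}
\item For every $r>0$ there is a vector $v$ with $|v|\le Cr$ such that $\ell_b(x)=\ip{Qx}v$ whenever $|x|<r$ and $b+x\in Z$.
\item If $b+X\in Z_N(I)$, $\|X\|\le1$, and $G$ is a matrix with $1\le G\le3$, then
\[
\|\ell_b(X)\|\le C_N\big(1+\|\ell_b(X)G+G\ell_b(X)^*\|\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_1,M_2,\ldots$ be the linear spans of the irreducible components of $Z$. By polarization, $\ip{Qz}w=0$ for $z,w\in M_i$ (compare \cite[Proposition 7.6]{DRS11}). The intersection of those $M_i$ that meet $B(b,r)$ contains a point $c$ with $|b-c|\le Cr$, since there are only finitely many subspaces. Then $\ip{Qz}c=0$ for $z\in Z\cap B(b,r)$, and (1) holds with $v=b-c$.

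By (1), the eigenvalues of $\ell_b(X)$ are bounded. Put $G^{-1/2}\ell_b(X)G^{1/2}$ in triangular form by a unitary. Its diagonal entries are bounded, and its other entries are controlled by its real part. This gives (2).
\end{proof}

The next lemma shows that a limit ideal is detected by matrices of one size.

\begin{lem}\label{lem:matrices}
Let $b(t)$ be a $\C^d$-valued function that is meromorphic near $t=0$. Suppose that $I_{b(t_n)}\to L$ for some sequence $t_n\to0$, and let $p$ be a polynomial not in $L$. Then there are an integer $N$ and a tuple $X(t)$ of $N\times N$ matrices, holomorphic near $0$, such that $b(t)+X(t)\in Z_N(I)$ for $t\ne0$ and $p(X(0))\ne0$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal of all $f\in\C\{t\}[x]$ such that $f(t,\cdot)\in I_{b(t)}$ for small $t\neq0$, and let $R=\C\{t\}[x]/\mathfrak a$. Then $t$ is not a zero divisor in $R$. Since $f(0,\cdot)\in L$ for $f\in\mathfrak a$, we have $p\notin tR$. By Krull's intersection theorem there are a maximal ideal $\mathfrak n$ containing $t$ and an integer $\nu$ with $p\notin tR+\mathfrak n^\nu$. Let $\widehat R$ be the completion of $R$ at $\mathfrak n$. It embeds in $\widehat R[1/t]$.

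Consider the ideals $\mathfrak c\subseteq\widehat R$ for which $\widehat R/\mathfrak c$ is a finitely generated free $\C[[t]]$-module. This family is closed under finite intersections. It contains $\mathfrak c=\mathfrak p^i\cap\widehat R$ for every maximal ideal $\mathfrak p$ of $\widehat R[1/t]$ and every $i\ge1$. Indeed, the Noetherian local domain $\widehat R/(\mathfrak p\cap\widehat R)$ becomes a field when $t$ is inverted, so it has dimension one. Thus $\widehat R/\mathfrak c$ is a complete local ring of dimension one, with residue field $\C$, in which $t$ is not a zero divisor. It is therefore finite and free over $\C[[t]]$.

By Krull's theorem the family has zero intersection. Chevalley's lemma \cite{Che43} states that in a complete Noetherian local ring, a downward directed family of ideals with zero intersection has a member inside any given power of the maximal ideal. So we can choose $\mathfrak c\subseteq\mathfrak n^\nu\widehat R$. Let $X_j(t)$ be the matrix of multiplication by $x_j$ on $\widehat R/\mathfrak c$. These formal matrices commute and are annihilated by $\mathfrak a$. Also $p(X(0))\ne0$, because $p\notin t\widehat R+\mathfrak c$.

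If $f_1,f_2,\ldots$ is a finite set of generators of $I$, then $t^ef_i(b(t)+x)\in\mathfrak a$ for large $e$. Hence $X(t)$ is a formal solution of the analytic equations $[X_i,X_j]=0$ and $t^ef_i(b(t)+X)=0$. By Artin's approximation theorem \cite{Art68}, there is a convergent solution with the same value at $0$.
\end{proof}

By Hermann's degree bound for ideal membership \cite{Her}, there is an integer $k\ge m$, computable from $d$ and $m$, such that a polynomial of degree at most two in an ideal generated by elements of $\cP_m$ is a combination of them with coefficients in $\cP_{k-m}$. We fix this $k$. Thus
\begin{equation}\label{eq:hermann}
L(K)\cap\cP_2\subseteq K_k,\qquad K\in\cH .
\end{equation}

\begin{prop}\label{prop:negligible}
For a Hermitian matrix $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is negligible.
\item For every $N$ there is $C_N$ such that $\|\ell_b(X)\|\le C_N\|X\|^2$ whenever $b\in Z$ and $b+X\in Z_N(I)$.
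\item The function $\phi(b)=\dist(\ell_b,I_b\cap\cP_k)$ is bounded on $Z$.
\item There is $C$ such that $[\ell_b]_{I_b,r}\le Cr^2$ for all $b\in Z$ and $r>0$.
\item The norm of $\ip{QS^I}{S^I}$ on the part of $\cF_I$ of degree $n$ is $O(1/n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Since $Q\in\cQ_1(I)$, the form vanishes on $Z$. By homogeneity we may take $\|X\|=1$. Now use \eqref{eq:expand} and Lemma \ref{lem:scalar}(2) with $G=1$.

(2)$\Rightarrow$(3). The function $\phi$ is continuous and semialgebraic. Suppose that it is unbounded. Maximizing it over large balls shows that it is also unbounded on the semialgebraic set
\[
\Sigma=\{b\in Z:\phi(b/\rho)\le\phi(b)\text{ for all }\rho\ge1\}.
\]
By the curve selection lemma \cite{BCR98}, there is a convergent Laurent series $b(t)$, meromorphic at $0$, such that $b(t)\in\Sigma$ for small $t>0$ and $\phi(b(t))\to\infty$ as $t\downarrow0$.

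Choose $t_n\downarrow0$ and put $b_n=b(t_n)$. Let $p_n$ be the component of $\ell_{b_n}/\phi(b_n)$ orthogonal to $I_{b_n}\cap\cP_k$. After passing to a subsequence, $I_{b_n}\to L(K)$, where $K$ is the limit of the homogenizations, and $p_n$ converges to a unit vector $p\in\cP_k$ orthogonal to $K_k$.

We claim that $p\notin L(K)$. Fix $\rho\ge1$. Since $b_n\in\Sigma$, there is $g_n\in\cP_k$ with $\|g_n\|\le1$ and $\ell_{b_n/\rho}-\phi(b_n)g_n\in I_{b_n/\rho}$. The polynomial $h_n(x)=\rho^2g_n(x/\rho)$ satisfies $p_n-h_n\in I_{b_n}\cap\cP_k$. It has norm at most $\rho^2$ and lies within $1/\rho$ of $\cP_2$. Letting $n\to\infty$ along a subsequence, we find that $p$ lies within $1/\rho$ of $K_k+\cP_2$. As $\rho$ is arbitrary, $p\in K_k+\cP_2$. If $p$ belonged to $L(K)$, then \eqref{eq:hermann} would give $p\in K_k$, which is impossible. This proves the claim.

Let $X(t)$ be given by Lemma \ref{lem:matrices}. The tuples $X(t_n)$ are bounded and are annihilated by $I_{b_n}$. Therefore
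\[
\|\ell_{b_n}(X(t_n))\|=\phi(b_n)\,\|p_n(X(t_n))\|\to\infty,
\]
contrary to (2).

(3)$\Rightarrow$(4). We have $[\ell_b]_{I_b,1}\le C\phi(b)$, and \eqref{eq:scaling} gives the estimate for all $r$.

(4)$\Rightarrow$(1). Letting $r\to0$ shows that $\ip{Qb}b=0$ on $Z$. Let $T\in Z_N(I)$ and $r=\|T-\lambda\|>0$. Choose a joint eigenvalue $b$ of $T$ and put $X=T-b$, so that $\|X\|\le2r$. Choose $h\equiv\ell_b\pmod{I_b}$ on $B_{4dr}$ with $|h|\le Cr^2$. By Cauchy's estimates, functions holomorphic on this ball can be evaluated at $X$ through their power series, and $\|h(X)\|\le Cr^2$. By Theorem B, $h(X)=\ell_b(X)$. Now \eqref{eq:negligible} follows from \eqref{eq:expand}.

For the remaining implications let $D=\sum_{i,j}q_{ij}z_j\partial_i$. In degree $n\ge1$ we have $S_i^{I*}=\partial_i/n$, so $\ip{QS^I}{S^I}$ is the compression of $D/n$. Since $D$ is symmetric, (5) is equivalent to
\begin{equation}\label{eq:D}
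|\ip{Df}f|\le C\|f\|^2\quad\text{for all polynomials }f\in\cB\ominus I .
\end{equation}

(4)$\Rightarrow$(5). Let $f$ be such a polynomial. By \eqref{eq:lattice}, \eqref{eq:weyl} and the Hahn--Banach theorem, there are measures $\mu_a$ on $\overline{B(a,1)}$, for $a\in\Lambda_1$, such that $\sum_a\|\mu_a\|^2\le C\|f\|^2$ and
\[
\ip hf=\sum_a\int h(z)e^{-|z|^2/2}\,d\mu_a(z),\qquad h\in\cB,
\]
and such that the $a$-th integral vanishes whenever $h$ is a section of $I\cO$ near $\overline{B(a,1)}$. In particular, we may discard the $a$ with $\dist(a,Z)>1$. Apply this formula first to the reproducing kernels of $\cB$, which expresses $f$ as a locally uniformly convergent series, and then to $h=Df$. We obtain
\[
\ip{Df}f=\sum_{a'}\sum_a\iint\ip{Qz}w\,e^{\ip zw-|z|^2/2-|w|^2/2}\,d\overline{\mu_a}(w)\,d\mu_{a'}(z).
\]
Fix $a$ and $a'$, choose $b\in Z$ with $|a-b|\le1$, and put $r=|a-a'|+3$. Then
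\[
\ip{Qz}w=\ell_b(z-b)+\overline{\ell_b(w-b)}+\ip{Q(z-b)}{w-b}.
\]
The double integral is unchanged if $\ell_b$ is replaced by a function congruent to it modulo $I_b$ on $B_r$. The exponential has modulus $e^{-|z-w|^2/2}$. So by (4) the integral is at most $Cr^2e^{-|a-a'|^2/4}\|\mu_a\|\|\mu_{a'}\|$ in modulus. Schur's test gives \eqref{eq:D}.

(5)$\Rightarrow$(2). Let $T\in Z_N(I)$ and $v\in\C^N$. The components of $f_v(z)=\exp(\sum_jz_jT_j^*)v$ lie in $\cB\ominus I$. Moreover
\[
\partial_if_v=f_{T_i^*v},\qquad\|f_v\|^2=\ip{G_Tv}v,\qquad G_T=\sum_\alpha\frac{T^\alpha T^{*\alpha}}{\alpha!}.
\]
Summing \eqref{eq:D} over components and degrees gives
\begin{equation}\label{eq:G}
\pm\sum_{i,j}q_{ij}T_jG_TT_i^*\le CG_T .
\end{equation}
For $N=1$ this says that $\ip{Qb}b$ is bounded on the cone $Z$, so it vanishes there.

Now let $T=b+X$ with $b\in Z$ and $\|X\|=1$. Then $G_T=e^{|b|^2}YG_XY^*$, where $Y=\exp(\sum_j\overline{b_j}X_j)$ is invertible and commutes with $T$. Hence \eqref{eq:G} holds with $G_X$ in place of $G_T$. Since $1\le G_X\le e$, expanding the left side shows that $\ell_b(X)G_X+G_X\ell_b(X)^*$ is bounded. Lemma \ref{lem:scalar}(2) and homogeneity yield (2).
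\end{proof}

\subsection{Bounded changes of variables}
The map in the next theorem need not be injective. In particular, the theorem covers the boundedness assertion of \cite[Proposition 2.2]{KS12}.

\begin{thm}\label{thm:bounded}
Let $I\subseteq\C[z]$ be a homogeneous ideal, and let $A:\C^d\to\C^{d'}$ be a linear map with $|Az|=|z|$ for $z\in Z(I)$. Then $f\mapsto f\circ A$ extends to a bounded operator from $H^2_{d'}$ to $\cF_I$ if and only if $Q=A^*A-1$ is negligible.
\end{thm}

\begin{proof}
The map is graded, so it is bounded if and only if $\|f\circ A\|_I\le C\|f\|$ for polynomials $f$. A direct computation gives
\begin{equation}\label{eq:cocycle}
W_b(f\circ A)=e^{u_b}\cdot(W_{Ab}f)\circ A,\qquad u_b(x)=\ip{Qx}b+\tfrac12\ip{Qb}b .
\end{equation}

Suppose that $Q$ is negligible. If $b=c+v$ with $c\in Z$ and $|v|<1$, then
\[
u_b(x)=\ell_c(v+x)+i\operatorname{Im}\ip{Qc}v+\ip{Qx}v+\tfrac12\ip{Qv}v .
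\]
The second term is an imaginary constant, and the last two are bounded on $B_1$. So Proposition \ref{prop:negligible}(4), with $r=2$, gives $[e^{u_b}]_{I_b,1}\le C$. By Theorem \ref{thm:local} and the mean value inequality,
\[
\|f\circ A\|_I^2\le C\int_{\dist(b,Z)<1}\ \int_{|w-Ab|<\|A\|+1}|f(w)|^2e^{-|w|^2}\,dw\,db .
\]
The set $Z$ is contained in the finitely many subspaces $M_i$ from the proof of Lemma \ref{lem:scalar}, and $A$ is isometric on each of them. Hence, for fixed $w$, the points $b$ that occur in this integral form a set of uniformly bounded volume. The right side is therefore at most $C\|f\|^2$.

Conversely, suppose that the map is bounded, and let $b\in Z$. The unit vector $f(w)=e^{\ip w{Ab}-|Ab|^2/2}$ satisfies $W_{Ab}f=1$. By \eqref{eq:cocycle} there is $h\in\cB$ with $\|h\|\le C$ and $h\equiv e^{\ell_b}\pmod{I_b}$. In particular $h(0)=1$. By Cauchy's estimates and Lemma \ref{lem:scalar}(1), there is $r>0$, independent of $b$, such that $|h-1|\le1/2$ on $B_r$ and $|\ell_b|\le1$ on $B_r\cap Z(I_b)$.

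Put $g=\log h-\ell_b$, so that $e^g\equiv1\pmod{I_b}$ on $B_r$. At a point of $B_r\cap Z(I_b)$ we have $e^g=1$ and $|g|\le2$, so $g$ vanishes there. Thus $(e^g-1)/g$ is invertible near each such point, and it follows that $g\equiv0\pmod{I_b}$. Hence $[\ell_b]_{I_b,r}\le\sup_{B_r}|\log h|\le1$ for all $b\in Z$. By \eqref{eq:scaling}, condition (4) of Proposition \ref{prop:negligible} holds.
\end{proof}

\subsection{The classification}
It remains to pass from an abstract isomorphism to a linear map. The argument combines the disc trick of \cite{SS09,DRS11} with the passage to graded maps in \cite{DM14,SSS20}. We give the details, since our algebras are not semisimple and we do not assume continuity.

\begin{lem}\label{lem:linear}
Let $I$ and $J$ be nondegenerate homogeneous ideals in $d$ and $d'$ variables. Suppose that $\cA_I\cong\cA_J$ or $\cM_I\cong\cM_J$ as algebras. Then $d=d'$, and there is an invertible matrix $A$ with $I=J\circ A$ such that $f\mapsto f\circ A$ defines a bounded invertible operator from $\cF_J$ to $\cF_I$.
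\end{lem}

\begin{proof}
The rotations $z\mapsto e^{i\theta}z$ induce automorphisms of these algebras. Every element $f$ is determined by its homogeneous parts $f_n$, and $\|f_n\|\le\|f\|$ in the operator norm. The operator norm of a homogeneous element equals its norm in $\cF_I$.

The algebra $\cM_I$ consists of the compressions of multipliers of $H^2_d$ \cite{DP98}, and Gleason's problem is solvable for multipliers \cite{GRS05}. So for $\lambda\in V=Z(I)\cap\BB_d$, the kernel of evaluation at $\lambda$ in $\cM_I$ is generated by the $S^I_j-\lambda_j$. For $\lambda=0$ the same holds in $\cA_I$: solve the problem with bounds in $\cM_I$, replace $z$ by $rz$ with $r<1$ close to $1$, and iterate on the error. In either algebra, a character $\chi$ satisfies $\chi(S^I)\in Z(I)\cap\overline{\BB_d}$, and it is a point evaluation if $\chi(S^I)\in\BB_d$.

Let $\mathfrak m$ be the kernel of evaluation at $0$. Then $\mathfrak m^n$ is generated by the monomials of degree $n$, and consists of the elements with no homogeneous parts of degree less than $n$. Let $\Phi$ be an isomorphism from the algebra of $J$ to that of $I$. The ideal $\Phi^{-1}(\mathfrak m^n)$ is finitely generated, so it is the range of a bounded operator. It has finite codimension, and is therefore closed. Thus $\Phi$ is continuous modulo each $\mathfrak m^n$, and $\Phi$ is continuous by the closed graph theorem.

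Regard $F=\Phi(S^J)$ as a holomorphic map from $V$ to $Z(J)\cap\overline{\BB_{d'}}$. Suppose that $\zeta=F(0)$ is a unit vector. Then $g=\Phi(\sum_j\overline{\zeta_j}S^J_j)$ is power bounded and has constant term $1$. Looking at the lowest nonconstant term of its powers shows that $g=1$, contrary to the injectivity of $\Phi$. So $|F(0)|<1$, and by the maximum principle $F$ maps $V$ into the open ball. It follows that $\Phi(f)=f\circ F$ on $V$. The same applies to $\Phi^{-1}$, so $F$ is a biholomorphism onto $Z(J)\cap\BB_{d'}$.

Put $a=F^{-1}(0)$ and $c=F(0)$, and suppose that $a\neq0$. Let $\psi$ map the unit disc conformally onto $\C a\cap\BB_d$, with $\psi(0)=a$ and $\psi(|a|)=0$. The Schwarz lemma for $F\circ\psi$ gives $|c|\le|a|$. By symmetry equality holds, and so $F(\psi(t))=tc/|c|$. The map $F^{-1}(e^{i\theta}F(\cdot))$ is induced by an automorphism, and it sends $0$ to $\psi(e^{i\theta}|a|)$. The modulus of this point ranges from $0$ to $2|a|/(1+|a|^2)>|a|$. Choosing $\theta$ suitably and composing with a rotation, we obtain an automorphism whose map sends $0$ to $a$. We may therefore assume that $F(0)=0$.

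Now $\Phi$ preserves the ideals $\mathfrak m^n$, so it induces an isomorphism of graded algebras from $\C[z_1,\ldots,z_{d'}]/J$ to $\C[z]/I$. By nondegeneracy, $d=d'$ and this isomorphism is $p\mapsto p\circ A$ for an invertible $A$ with $I=J\circ A$. If $p$ is homogeneous of degree $n$, then $p\circ A$ is the part of $\Phi(p)$ of degree $n$. Hence $\|p\circ A\|_{\cF_I}\le\|\Phi\|\,\|p\|_{\cF_J}$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $I$ and $J$ be nondegenerate homogeneous ideals, and let $N\ge N(I)$. The following are equivalent.
\begin{enumerate}
\item $\cA_I$ and $\cA_J$ are isomorphic as algebras.
\item $\cM_I$ and $\cM_J$ are isomorphic as algebras.
\item There is a bounded invertible operator from $\cF_J$ to $\cF_I$ that conjugates $\cA_J$ onto $\cA_I$ and $\cM_J$ onto $\cM_I$.
\item $I=J\circ A$ for an invertible matrix $A$ such that, for some constant $C$,
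\[
\big\||AT|^2-|T|^2\big\|\le C\|T-\lambda\|^2,\qquad T\in Z_N(I),\ \lambda\in\C^d .
\]
\item $I=J\circ A$ for an invertible matrix $A$ such that $|AS^I|^2-|S^I|^2$ has norm $O(1/n)$ in degree $n$.
\end{enumerate}
For every $A$ as in (4) or (5), the operator in (3) can be taken to be $f\mapsto f\circ A$.
\end{thm}

\begin{proof}
By the definition of $N(I)$ and Proposition \ref{prop:negligible}, the estimates in (4) and (5) both say that $A^*A-1\in\cQ(I)$. Clearly (3) implies (1) and (2).

Assume (1) or (2), and let $A$ be given by Lemma \ref{lem:linear}. For a unit vector $b\in Z(I)$, the adjoint of $f\mapsto f\circ A$ sends the unit vector $\ip\cdot b^n\in\cF_I$ to $\ip\cdot{Ab}^n$, which has norm $|Ab|^n$ in $\cF_J$. Hence $|Ab|=1$. By Theorem \ref{thm:bounded}, $A^*A-1$ is negligible.

Finally, assume that $I=J\circ A$ and $A^*A-1\in\cQ(I)$. For every matrix size $n$, the map $A$ carries $Z_n(I)$ onto $Z_n(J)$, and $\|T-\lambda\|\le\|A^{-1}\|\,\|AT-A\lambda\|$. Therefore $(A^{-1})^*A^{-1}-1\in\cQ(J)$. By Theorem \ref{thm:bounded}, composition with $A$ and with $A^{-1}$ gives mutually inverse bounded operators between $\cF_J$ and $\cF_I$. They intertwine $p(S^J)$ and $(p\circ A)(S^I)$ for every polynomial $p$, and (3) follows.
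\end{proof}

\begin{rem}
If $I$ is radical and $Q\in\cQ_1(I)$, then Lemma \ref{lem:scalar}(1) gives condition (4) of Proposition \ref{prop:negligible}. So $N(I)=1$, and Theorem \ref{thm:main} reduces to the classification in \cite{DRS11,Har12}. Hartz's theorem has not been used in the proof.
\end{rem}

\section{Decompositions of ideals and closed sums}\label{sec:decomp}

\subsection{A criterion for decomposability}

\begin{thm}\label{thm:closed}
Let $I_1,\ldots,I_s$ be homogeneous ideals, and let $I=I_1\cap\ldots\cap I_s$. The following are equivalent.
\begin{enumerate}
\item The algebraic sum $\cF_{I_1}+\ldots+\cF_{I_s}$ is closed.
\item Whenever $(b_n)$ is a sequence in $\C^d$ such that $I_{b_n}\to L$ and $(I_j)_{b_n}\to L_j$ for all $j$, we have $L=L_1\cap\ldots\cap L_s$.
\end{enumerate}
\end{thm}

\begin{proof}
The sum is dense in $\cF_I$. So it is closed exactly when the adjoint of the addition map $\bigoplus_j\cF_{I_j}\to\cF_I$ is bounded below. As this map is graded, (1) is equivalent to
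\begin{equation}\label{eq:closed}
\|f\|_I\le C\sum_j\|f\|_{I_j},\qquad f\in\cB .
\end{equation}

Assume \eqref{eq:closed}, and let $(b_n)$ be as in (2). Clearly $L\subseteq\bigcap_jL_j$. Let $p\in\bigcap_jL_j$ and put $f_n=W_{b_n}^{-1}p$. For each $j$, the polynomial $p$ is a limit in $\cB$ of elements of $(I_j)_{b_n}$, and $W_{b_n}^{-1}$ maps these into the closure of $I_j$. So $\|f_n\|_{I_j}\to0$, and hence $\|f_n\|_I\to0$. This gives $[p]_{I_{b_n},r}\to0$ for every $r$, and $p\in L$ by Lemma \ref{lem:limits}(1).

Assume (2). We claim that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:absorb}
[g]_{I_b,1}\le C_\eta\sum_j[g]_{(I_j)_b,2}+\eta[g]_{I_b,2}
\end{equation}
for all $b$ and all bounded holomorphic $g$ on $B_2$. If not, then after normalizing and changing the functions modulo $I_{b_n}$, we find $b_n$ and $g_n$ with
\[
[g_n]_{I_{b_n},1}=1,\qquad\sup_{B_2}|g_n|\le2/\eta,\qquad[g_n]_{(I_j)_{b_n},2}\to0 .
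\]
Pass to a subsequence along which all the ideals converge and $g_n\to g$ locally uniformly. By Lemma \ref{lem:limits}(1), $g$ is a section of every $L_j\cO$, and hence of $L\cO$. Lemma \ref{lem:limits}(2) then gives $[g_n]_{I_{b_n},1}\to0$, a contradiction.

Apply \eqref{eq:absorb} to $g=W_bf$ and take $L^2$ norms in $b$. By Theorem \ref{thm:local},
\[
\|f\|_I\le CC_\eta\sum_j\|f\|_{I_j}+C\eta\|f\|_I ,
\]
where $C$ does not depend on $\eta$. Choosing $\eta$ small proves \eqref{eq:closed}.
\end{proof}

\subsection{Smooth varieties and hypersurfaces}
In the next two theorems $Z_j\subseteq\C^d$ is a homogeneous variety and $I_j$ is its radical ideal. The first of them extends Hartz's theorem on linear subspaces \cite{Har12}.

\begin{thm}\label{thm:straight}
Suppose that every nonzero point of $\C^d$ is the centre of a holomorphic chart in which all the $Z_j$ passing through it are linear subspaces. Then $\cF_{I_1}+\ldots+\cF_{I_s}$ is closed.
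\end{thm}

\begin{proof}
We check condition (2) of Theorem \ref{thm:closed}. It is clear if $(b_n)$ has a bounded subsequence. So assume that $\rho_n=|b_n|\to\infty$ and $b_n/\rho_n\to\zeta$. Let $\Theta$ be a chart centred at $\zeta$ that takes each $Z_j$ through $\zeta$ to a subspace $M_j$, and put $a_n=\rho_n\Theta(b_n/\rho_n)$. After passing to a subsequence, each $\dist(a_n,M_j)$ is bounded or tends to infinity. Call $j$ visible if $\zeta\in Z_j$ and this distance is bounded. Along a further subsequence, we can choose $c_n$ lying in every visible $M_j$ so that $a_n-c_n$ converges. The maps
\[
\Xi_n(x)=\rho_n\Theta\big((b_n+x)/\rho_n\big)-c_n
\]
then converge locally uniformly to an invertible affine map $\Xi$. On a fixed ball and for large $n$, the set $Z_j-b_n$ equals $\Xi_n^{-1}(M_j)$ if $j$ is visible, and is empty otherwise.

A polynomial $p\in\bigcap_jL_j$ vanishes on $\Xi^{-1}(M_j)$ for every visible $j$. So, on a fixed ball, the functions $p\circ\Xi^{-1}\circ\Xi_n$ eventually vanish on $Z(I_{b_n})$, and they converge to $p$. Since $I$ is radical, Lemma \ref{lem:limits}(1) gives $p\in L$.
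\end{proof}

Two submanifolds meet \emph{cleanly} if their intersection is locally a submanifold whose tangent spaces are the intersections of theirs. The sufficiency in the next theorem is due to Douglas and Wang \cite{DW17}.

\begin{thm}
Suppose that $Z_1$ and $Z_2$ are smooth away from $0$. Then $\cF_{I_1}+\cF_{I_2}$ is closed if and only if $Z_1$ and $Z_2$ meet cleanly away from $0$.
\end{thm}

\begin{proof}
Two submanifolds that meet cleanly are simultaneously linear in suitable local coordinates, so Theorem \ref{thm:straight} applies to them.

Conversely, suppose that the sum is closed, and let $0\ne\zeta\in Z_1\cap Z_2$. Taking $b_n=n\zeta$ in Theorem \ref{thm:closed} gives $\ini_\zeta(I_1\cap I_2)=\ini_\zeta I_1\cap\ini_\zeta I_2$. Let $0\neq f=f_1+f_2$ with $f_j\in I_j$. If the lowest order forms of $f_1$ and $f_2$ at $\zeta$ cancel, then that of $f_1$ is also the lowest order form of some $g\in I_1\cap I_2$. Replacing $f_1,f_2$ by $f_1-g,f_2+g$ raises their orders. After finitely many steps there is no cancellation. Thus
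\[
\ini_\zeta(I_1+I_2)=\ini_\zeta I_1+\ini_\zeta I_2,
\]
and this is the ideal of the subspace $T_\zeta Z_1\cap T_\zeta Z_2$. It follows that the local ring of $\C[z]/(I_1+I_2)$ at $\zeta$ is regular, with this tangent space.
\end{proof}

\begin{rem}
Let $I_j=(f_j)$, where the $f_j$ are homogeneous and pairwise coprime. If $f_j(b_n+\cdot)/\|f_j(b_n+\cdot)\|\to g_j$, then $L_j=(g_j)$ and $L=(g_1\cdots g_s)$. So the sum is closed if and only if such limits are always pairwise coprime.

This shows that tangent cones at fixed points do not suffice in Theorem \ref{thm:closed}. In the variables $w,t,x,y$, take $f_1=y$ and $f_2=w^2x^3+t^3(wy-tx)$. At a nonzero common zero with $t\ne0$ we have $\partial f_2/\partial x\ne0$. At one with $t=0$, the lowest order form of $f_2$ is a scalar multiple of $x^3$ or $w^2$. So the lowest order forms are coprime at every point. But at $(1,\tau,0,0)$ the lowest order form of $f_2$ is a scalar multiple of $y-\tau x$. Letting $\tau\to0$, a diagonal sequence gives $g_1=g_2$, so the sum is not closed.
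\end{rem}

\section{Applications}\label{sec:applications}

We close with two consequences of the classification.

\begin{thm}
There is an algorithm which, given generators with algebraic coefficients for homogeneous ideals $I$ and $J$, decides whether $\cA_I$ and $\cA_J$ are isomorphic.
\end{thm}

\begin{proof}
By linear algebra we may assume that the ideals are nondegenerate, and then that the numbers of variables agree. From $I$ we compute the integers $m$ and $k$ of Section \ref{subsec:division} and \eqref{eq:hermann}, and a basis of $I\cap\cP_k$. By Theorem \ref{thm:main} and Proposition \ref{prop:negligible}(3), the algebras are isomorphic if and only if the following holds. There are an invertible matrix $A$ with $I=J\circ A$ and a number $C$ such that for every $b\in Z(I)$, some $p\in I\cap\cP_k$ satisfies
\[
\big\|\ip{(A^*A-1)(b+\cdot)}b-p(b+\cdot)\big\|^2\le C .
\]
The equality $I=J\circ A$ need only be checked up to the largest degree of the generators. So this is a first order sentence over the real algebraic numbers, which can be decided by the Tarski--Seidenberg theorem \cite{BCR98}.
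\end{proof}

For a monomial ideal $I$, call a pair of indices $(i,j)$ \emph{free} if $z_iz_j^n$ and $z_i^nz_j$ both belong to $I$ for some $n$. We allow $i=j$.

\begin{thm}\label{thm:monomial}
Let $I$ be a nondegenerate monomial ideal and let $J$ be a nondegenerate homogeneous ideal. Then $\cA_I$ and $\cA_J$ are isomorphic if and only if $I=J\circ A$ for an invertible matrix whose columns satisfy $\ip{a_i}{a_j}=\delta_{ij}$ for every pair $(i,j)$ that is not free.
\end{thm}

\begin{proof}
We must show that $Q$ is negligible exactly when its nonzero entries occur at free pairs. Let $(i,j)$ be free, let $T\in Z_N(I)$, and put $r=\|T-\lambda\|$. If $|\lambda_j|>r$, then $T_j$ is invertible and so $T_i=0$. The same holds with $i$ and $j$ exchanged. In every case $\|T_jT_i^*\|\le4r^2$. This proves one direction.

Conversely, let $Q$ be negligible and let $q_{ij}\ne0$. If $i=j$, then the $i$-th coordinate axis is not contained in $Z(I)$, so a power of $z_i$ lies in $I$. Suppose that $i\ne j$. The sets $Z_N(I)$ are invariant under the coordinate torus, and averaging \eqref{eq:negligible} against a character gives $\|T_jT_i^*\|\le C\|T-\lambda\|^2$. If no monomial $z_iz_j^n$ lies in $I$, then $Z_2(I)$ contains the tuple with $T_j=1$, $T_i=\left(\begin{smallmatrix}0&\eta\\0&0\end{smallmatrix}\right)$ and all other entries zero. This violates the estimate as $\eta\to0$. By symmetry, $(i,j)$ is free.
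\end{proof}

For instance, let $l_1,l_2$ be independent linear forms in two variables. The algebras of the ideals $(l_1l_2)$ are all isomorphic. In contrast, the algebra of $(l_1^2l_2)$ is isomorphic to that of $(z_1^2z_2)$ only when the two lines are orthogonal.

\begin{rem}
We have $N(I)=1$ for radical ideals, and the last proof gives $N(I)\le2$ for monomial ideals. In general $N(I)$ is unbounded, even in five variables. For $n\ge2$, let
\[
I=(wu-tx,\ t^nu-wy^n)+(u,x,y)^{n+1}\subseteq\C[w,t,u,x,y].
\]
Denote the entries of a tuple $T$ by the same letters, and let $\ip{QT}T=uw^*+wu^*$.

Let $T\in Z_n(I)$. In checking \eqref{eq:negligible} we may take $\lambda$ to be a joint eigenvalue $(w_0,t_0,0,0,0)$ of $T$. Put $r=\|T-\lambda\|$. The matrix $y$ is nilpotent, so $y^n=0$ and $t^nu=0$. If $|t_0|>r$, then $u=0$. Otherwise $\|wu\|=\|tx\|\le2r^2$, which gives $|w_0|\,\|u\|\le3r^2$ and $\|uw^*\|\le4r^2$. Thus $Q\in\cQ_n(I)$.

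Now let $E$ be the nilpotent Jordan block of size $n+1$. For small $\eta>0$, the tuple
\[
(w,t,u,x,y)=\big(1,\ \eta^{n-1},\ \eta^{2n}E^n,\ \eta^{n+1}E^n,\ \eta^{n+1}E\big)
\]
belongs to $Z_{n+1}(I)$. Its squared distance from the scalar tuples is $O(\eta^{2n+2})$, while $\|\ip{QT}T\|=\eta^{2n}$. So $Q\notin\cQ_{n+1}(I)$, and $N(I)>n$.
\end{rem}

\end{document}
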